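\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Big tangent bundles and Stokes' theorem]{Big tangent bundles, semi-positive bisectional curvature and Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
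We give an elementary proof of X.~Yang's theorem that a compact K\"ahler manifold with semi-positive holomorphic bisectional curvature is Fano if and only if its tangent bundle is big, if and only if its anti-canonical bundle is big. The metric is never deformed: the K\"ahler--Ricci flow is replaced by Stokes' theorem on $\P(T^*X)$. Neither the base point free theorem nor rational curves are needed.
\end{abstract}

\maketitle

{\footnotesize\textbf{MSC classes}: 53C55, 32J25, 14J45.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the theorems of Mori \cite{Mori} and Siu--Yau \cite{SY}, projective spaces are the only compact K\"ahler manifolds with positive holomorphic bisectional curvature. The semi-positive case was settled by Mok \cite{Mok}, after work of Howard--Smyth--Wu \cite{HSW} and Bando \cite{Bando}; Gu \cite{Gu} later shortened the proof. Yang determined when such a manifold $X$ has \emph{big} tangent bundle, that is, when the tautological line bundle $\sO_{\P(T^*X)}(1)$ is big.

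\begin{theorem}[{\cite[Theorem~1.2]{Yang}}]\label{main}
For a compact K\"ahler manifold $(X,\omega)$ of dimension $n$ whose holomorphic bisectional curvature is semi-positive, each of the following conditions implies the other three:
\begin{enumerate}
\item $X$ is Fano;
\item $TX$ is big;
\item $K_X^{-1}$ is big;
\item $c_1^n(X)>0$.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{main}. The main implication is $(1)\Rightarrow(2)$. As in \cite{Yang}, it comes down to finding a single tangent vector $v$ for which the Hermitian form $R(\cdot,\bar\cdot,v,\bar v)$ is positive definite. This cannot be done by linear algebra at a point where the Ricci curvature is positive.

\begin{example}
The tensor $R_{i\bar jk\bar\ell}=\delta_{ik}\delta_{j\ell}$ on $\C^n$ has the K\"ahler symmetries, and its Ricci tensor is the identity. Since $R(u,\bar u,v,\bar v)=|\sum u^iv^i|^2$, the form $R(\cdot,\bar\cdot,v,\bar v)$ is semi-positive of rank one for every $v\neq0$.
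\end{example}

Yang obtains $v$ from \cite[Proposition~1.1]{Mok}, which deforms $\omega$ to a metric with semi-positive bisectional and positive holomorphic sectional curvature, and from a lemma on the minimum of the latter. Mok's proposition rests on a pointwise curvature inequality, short time existence for the K\"ahler--Ricci flow, and the weak and strong parabolic maximum principles for tensors. For $(4)\Rightarrow(1)$, Yang uses the base point free theorem and deformations of rational curves. For $(2)\Rightarrow(4)$, he uses the Chern number inequalities of Demailly--Peternell--Schneider \cite{DPS}.

The other routes to $(1)\Rightarrow(2)$ that we know of are longer. One can combine Mok's classification with the bigness of the tangent bundles of flag varieties (see \cite{Hsiao}). For Fano manifolds with nef tangent bundle, bigness was announced by Wang \cite{Wang}, who has since reported a gap, and homogeneity is announced in a long preprint of Jiang--Li \cite{JL}.

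Of all this we keep only Mok's pointwise inequality, which we prove in a few lines. The new observation is that the function
$$f=\Ric(v,\bar v)/|v|^2\qquad\text{on }\P(T^*X)$$
has semi-positive complex Hessian in the null directions of the curvature of $\sO_{\P(T^*X)}(1)$. By Stokes' theorem, this Hessian vanishes in those directions wherever the curvature has maximal rank. One differentiation then shows that the Ricci form vanishes in the same directions, which is impossible on a Fano manifold. As for the other implications, $(2)\Rightarrow(4)$ is a pointwise comparison and $(4)\Rightarrow(1)$ follows from Bochner's formula. Beyond basic K\"ahler geometry (Hodge theory and Kodaira's embedding theorem), the proof quotes only the standard numerical criterion for bigness.

Yang's classification is recovered from Theorem~\ref{main} in the same way as in his paper. This deduction does use Mok's uniformization theorem, and we claim nothing new for it.

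\begin{corollary}[{\cite[Theorem~1.6]{Yang}}]\label{class}
If $(X,\omega)$ is as in Theorem~\ref{main} and $TX$ is big, then $(X,\omega)$ is holomorphically isometric to a product in which each factor is either a projective space with a K\"ahler metric of semi-positive bisectional curvature, or an irreducible compact Hermitian symmetric space of rank at least $2$ with a canonical metric.
\end{corollary}

Section~\ref{basic} fixes notation. Section~\ref{null} contains the Hessian inequality for $f$. Theorem~\ref{main} and Corollary~\ref{class} are proved in Section~\ref{big}.

\begin{remark}
Several ingredients are borrowed, although we include their proofs. Lemma~\ref{mok} is Mok's null vector inequality \cite{Mok}; see also \cite{Bando,Cao,Gu}. Identity \eqref{commute} is the computation behind the evolution equation of the curvature under the K\"ahler--Ricci flow. Lemma~\ref{bochner} goes back to \cite{BG,GK,HSW}. Studying the kernel of a semi-definite closed $(1,1)$-form on the set where its rank is maximal is familiar from Bedford--Kalka \cite{BK} and, for the Ricci form under semi-negative bisectional curvature, from Wu--Zheng \cite{WZ} and Liu \cite{Liu}.
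\end{remark}

\section{Background material}\label{basic}

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n$ with metric tensor $g$, and $TX=T^{1,0}X$. We write $R_{a\bar bc\bar d}=R(a,\bar b,c,\bar d)$ for $a,b,c,d\in T_xX$, and use the same notation for other tensors and for covariant derivatives. The indices $i,j,k,\ell,p,q$ refer to a unitary basis $e_1,\dots,e_n$ of $T_xX$. A real $(1,1)$-form $\sq\sum\eta_{i\bar j}dz^i\wedge d\bar z^j$ is identified with the Hermitian form $(\eta_{i\bar j})$.

In normal coordinates centered at $x$,
\begin{equation}\label{normal}
g_{k\bar\ell}=\delta_{k\ell}-\sum_{i,j}R_{i\bar jk\bar\ell}\,z^i\bar z^j+O(|z|^3).
\end{equation}
We have $\overline{R_{a\bar bc\bar d}}=R_{b\bar ad\bar c}$. By the Bianchi identities, $R$ and $\nabla R$ are symmetric in their unbarred arguments and in their barred arguments. The commutator $[\nabla_a,\nabla_{\bar b}]$ acts on tensors as the derivation given by
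\begin{equation}\label{ricci}
[\nabla_a,\nabla_{\bar b}]\alpha_c=-\sum_qR_{a\bar bc\bar q}\,\alpha_q,\qquad
[\nabla_a,\nabla_{\bar b}]\beta_{\bar d}=\sum_qR_{a\bar bq\bar d}\,\beta_{\bar q}.
\end{equation}
The Ricci form $\Ric_{a\bar b}=\sum_pR_{a\bar bp\bar p}$ represents $2\pi c_1(X)$.

We assume from now on that the bisectional curvature is semi-positive. This means that for every $v\in T_xX$ the Hermitian form
$$A_v(a,\bar b)=R_{a\bar bv\bar v}$$
is semi-positive. Its kernel is therefore $N_v=\{u\in T_xX: R_{u\bar uv\bar v}=0\}$. If $u\in N_v$, then also $v\in N_u$, so
\begin{equation}\label{first}
R_{u\bar wv\bar v}=R_{u\bar uv\bar w}=0\qquad\text{for all }u\in N_v,\ w\in T_xX.
\end{equation}

Let $\pi:Y=\P(T^*X)\to X$ be the bundle of lines in $T^*X$; it is a compact K\"ahler manifold of dimension $2n-1$. For $0\ne v\in T_xX$, let $[v]\in Y$ be the line spanned by the covector $g(\cdot,\bar v)$. Every point of $Y$ has this form. In normal coordinates at $x$, the \emph{horizontal lift} $\tilde u\in T_{[v]}Y$ of $u\in T_xX$ is the velocity at $t=0$ of the holomorphic curve
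\begin{equation}\label{curve}
\gamma(t)=\Big(tu,\ \C\cdot\sum_k\bar v^k\,dz^k\Big).
\end{equation}
The metric induced by $g$ on $L=\sO_Y(1)$ has curvature $\Theta=\sq\p\bp\log|\xi|_g^2$, where $\xi\in T^*X\setminus 0$. By \eqref{normal}, at the point $[v]$ with $|v|=1$,
\begin{equation}\label{theta}
\Theta=\pi^*A_v+\omega_{FS},
\end{equation}
where $\omega_{FS}$ is the Fubini--Study form of the fiber, extended by zero on horizontal vectors. Thus $\Theta\geq0$, and $\Theta$ has rank $n-1+\operatorname{rank}A_v$ at $[v]$.

We use the following classical criterion (\cite{Siu,Dem,Bou}; for projective manifolds see \cite[Theorem~2.2.16]{Laz}): \emph{a line bundle with a smooth semi-positive metric on a compact K\"ahler manifold is big if and only if its top self-intersection number is positive.} Applied to $L$, it gives
\begin{equation}\label{criterion}
TX\text{ is big}\iff A_v\text{ is positive definite for some }v\in TX.
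\end{equation}

\section{Null directions of the bisectional curvature}\label{null}

Both lemmas of this section are local. The first is an algebraic inequality.

\begin{lemma}[Mok]\label{mok}
If $u\in N_v$, then
$$\sum_{p,q}R_{u\bar up\bar q}R_{q\bar pv\bar v}\geq\sum_{p,q}|R_{p\bar uq\bar v}|^2.$$
\end{lemma}

\begin{proof}
Fix $a,b\in T_xX$. The function $R(u+sa,\overline{u+sa},v+\bar sb,\overline{v+\bar sb})$ of $s\in\C$ has a minimum at $0$, so its coefficient of $|s|^2$ is nonnegative:
$$R_{a\bar av\bar v}+2\operatorname{Re}R_{a\bar ub\bar v}+R_{u\bar ub\bar b}\geq0.$$
Choose the unitary basis so that $R_{p\bar qv\bar v}=\lambda_p\delta_{pq}$, and put $B_{pq}=R_{p\bar uq\bar v}=B_{qp}$. For $\eps>0$, the choice $b=e_q$, $a=-\sum_p\overline{B_{pq}}\,e_p/(\lambda_p+\eps)$ gives $R_{u\bar uq\bar q}\geq\sum_p|B_{pq}|^2/(\lambda_p+\eps)$. Hence
$$\sum_q(\lambda_q+\eps)R_{u\bar uq\bar q}\geq\sum_{p,q}\frac{\lambda_q+\eps}{\lambda_p+\eps}|B_{pq}|^2\geq\sum_{p,q}|B_{pq}|^2,$$
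because $B$ is symmetric and $t+t^{-1}\geq2$ for $t>0$. Let $\eps\to0$.
\end{proof}

Define a smooth real function on $Y$ by $f([v])=\Ric_{v\bar v}/|v|^2$.

\begin{lemma}\label{hessian}
If $|v|=1$ and $u\in N_v$, then at the point $[v]$,
$$(\sq\p\bp f)(\tilde u,\bar{\tilde u})\geq\sum_{p,q}|R_{u\bar vp\bar q}|^2.$$
\end{lemma}

\begin{proof}
By \eqref{normal} and \eqref{first}, $\sum_\ell g_{k\bar\ell}(tu)\bar v^\ell=\bar v^k+O(|t|^3)$. So along the curve \eqref{curve} we have
$$f(\gamma(t))=\sum_{k,\ell}\Ric_{k\bar\ell}(tu)\,v^k\bar v^\ell+O(|t|^3).$$
The left side of the asserted inequality is $\p_t\p_{\bar t}$ of this function at $t=0$. It equals $\nabla_{\bar u}\nabla_u\Ric_{v\bar v}$, since the only term contributed by the Christoffel symbols is $\sum_qR_{u\bar uv\bar q}\Ric_{q\bar v}$, which is zero by \eqref{first}.

We apply the Bianchi identity, commute the derivatives by \eqref{ricci}, and apply the Bianchi identity again:
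\begin{equation}\label{commute}
\begin{split}
\nabla_{\bar u}\nabla_u\Ric_{v\bar v}
&=\sum_p\nabla_{\bar u}\nabla_pR_{u\bar pv\bar v}\\
&=\sum_p\nabla_p\nabla_{\bar p}R_{u\bar uv\bar v}-\sum_q\Ric_{q\bar u}R_{u\bar qv\bar v}\\
&\quad+\sum_{p,q}\big(R_{u\bar up\bar q}R_{q\bar pv\bar v}-|R_{p\bar uq\bar v}|^2\big)+\sum_{p,q}|R_{u\bar vp\bar q}|^2.
\end{split}
\end{equation}
Of the four sums in the last expression, the second vanishes by \eqref{first} and the third is nonnegative by Lemma~\ref{mok}.

The first is also nonnegative. If $u$ and $v$ are parallel transported along a geodesic through $x$, then $R_{u\bar uv\bar v}$ has a minimum at $x$. Hence $(\nabla_p\nabla_{\bar p}+\nabla_{\bar p}\nabla_p)R_{u\bar uv\bar v}\geq0$. Moreover $[\nabla_p,\nabla_{\bar p}]R_{u\bar uv\bar v}=0$, because by \eqref{ricci} each of its terms contains one of the quantities in \eqref{first} or its conjugate.
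\end{proof}

\section{Fano manifolds and big tangent bundles}\label{big}

We start with the main step.

\begin{proposition}\label{key}
If $X$ is Fano, then $A_v$ is positive definite for some $v\in TX$.
\end{proposition}

\begin{proof}
Let $r$ be the largest rank of the forms $A_v$, and suppose that $r<n$. The set $U=\{[v]\in Y:\operatorname{rank}A_v=r\}$ is open and nonempty. Consider the smooth closed $(2n-2,2n-2)$-form
$$\Omega=\Theta^{n-1+r}\wedge\pi^*\omega^{n-r-1}$$
on $Y$. By \eqref{theta}, $\Omega$ vanishes outside $U$. At $[v]\in U$, the form $\Theta$ has rank exactly $n-1+r$, and its kernel is the horizontal lift of $N_v$. Therefore, for every real $(1,1)$-form $\eta$ on $Y$,
\begin{equation}\label{trace}
\eta\wedge\Omega=\Big(\sum_{i=1}^{n-r}\eta(\tilde u_i,\bar{\tilde u}_i)\Big)\,\mu\qquad\text{at }[v]\in U,
\end{equation}
where $u_1,\dots,u_{n-r}$ is any unitary basis of $N_v$, and $\mu=\frac1{n-r}\,\pi^*\omega\wedge\Omega$ is a positive volume form on $U$.

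By \eqref{trace} and Lemma~\ref{hessian}, the top degree form $\sq\p\bp f\wedge\Omega$ is nonnegative on $Y$. It is exact, so by Stokes' theorem it vanishes identically. Using Lemma~\ref{hessian} once more, we get
\begin{equation}\label{mixed}
R(u,\bar v,\cdot,\bar\cdot)=0\qquad\text{whenever }[v]\in U\text{ and }u\in N_v.
\end{equation}

Now fix $[v]\in U$ and $u\in N_v$. For small real $t$ we have $[v+tu]\in U$, so the kernels $N_{v+tu}$ have constant dimension and form a smooth vector bundle. Choose a smooth section $u(t)\in N_{v+tu}$ with $u(0)=u$, and put $w=u'(0)$. By \eqref{mixed}, $R(u(t),\overline{v+tu},\cdot,\bar\cdot)=0$. Differentiating at $t=0$ gives
\begin{equation}\label{diff}
R(u,\bar u,\cdot,\bar\cdot)=-R(w,\bar v,\cdot,\bar\cdot).
\end{equation}
Evaluate this on $(v,\bar w)$. By \eqref{first},
$$R_{w\bar wv\bar v}=R_{w\bar vv\bar w}=-R_{u\bar uv\bar w}=0,$$
so $w\in N_v$. Then \eqref{mixed} shows that the right side of \eqref{diff} is zero. Taking the trace, we find $\Ric_{u\bar u}=0$.

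It follows from \eqref{trace} that $\pi^*\Ric\wedge\Omega=0$ on $Y$. Since $X$ is Fano, $\Ric$ is cohomologous to a K\"ahler form $\chi$, and \eqref{trace} shows that $\pi^*\chi\wedge\Omega$ is positive on $U$. Thus
$$0=\int_Y\pi^*\Ric\wedge\Omega=\int_Y\pi^*\chi\wedge\Omega>0,$$
a contradiction.
\end{proof}

For the converse direction we recall a classical fact.

\begin{lemma}[\cite{BG,GK,HSW}]\label{bochner}
Every harmonic real $(1,1)$-form $\rho$ on $(X,\omega)$ is parallel.
\end{lemma}

\begin{proof}
The form $\rho$ is closed and has constant trace. So $\nabla_{\bar p}\rho_{i\bar j}=\nabla_{\bar j}\rho_{i\bar p}$ and $\sum_p\nabla_p\rho_{i\bar p}=\sum_p\nabla_i\rho_{p\bar p}=0$. At a given point, choose the basis so that $\rho_{i\bar j}=\rho_i\delta_{ij}$. By \eqref{ricci},
$$\sum_p\nabla_p\nabla_{\bar p}\rho_{i\bar i}=\sum_p[\nabla_p,\nabla_{\bar i}]\rho_{i\bar p}=\sum_pR_{i\bar ip\bar p}(\rho_i-\rho_p).$$
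Multiply by $\rho_i$, sum over $i$ and integrate by parts:
$$-\int_X|\nabla^{0,1}\rho|^2\,\omega^n=\frac12\int_X\sum_{i,p}R_{i\bar ip\bar p}(\rho_i-\rho_p)^2\,\omega^n\geq0.$$
Hence $\nabla^{0,1}\rho=0$, and $\nabla\rho=0$ because $\rho$ is real.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
$(1)\Longrightarrow(2)$. Combine Proposition~\ref{key} with \eqref{criterion}.

\smallskip
\noindent$(2)\Longrightarrow(4)$. By \eqref{criterion}, $A_v>0$ for some unit vector $v\in T_xX$. Taking $e_1=v$, we get $\Ric=\sum_pA_{e_p}\geq A_v>0$ at $x$. As $\Ric\geq0$ everywhere, $\int_X\Ric^n>0$.

\smallskip
\noindent$(3)\Longleftrightarrow(4)$. This is the numerical criterion of Section~\ref{basic} for the semi-positive line bundle $K_X^{-1}$.

\smallskip
\noindent$(4)\Longrightarrow(1)$. Let $\rho$ be the harmonic form cohomologous to $\Ric$. By Lemma~\ref{bochner}, its eigenvalues $\rho_1,\dots,\rho_n$ with respect to $\omega$ are real constants. For every $t\geq0$,
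$$\prod_{i=1}^n(\rho_i+t)\int_X\omega^n=\int_X(\rho+t\omega)^n=\int_X(\Ric+t\omega)^n\geq\int_X\Ric^n>0.$$
So the polynomial $\prod_i(\rho_i+t)$ has no root in $[0,\infty)$, and all the $\rho_i$ are positive. Thus $2\pi c_1(X)$ contains the K\"ahler form $\rho$, and $K_X^{-1}$ is ample by Kodaira's embedding theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{class}]
Mok's uniformization theorem \cite{Mok} states that the universal cover of $(X,\omega)$ is holomorphically isometric to the product of a flat $\C^k$ with factors of the two kinds listed. By Theorem~\ref{main}, $X$ is Fano, and Fano manifolds are simply connected (\cite{Kob} together with \cite{Yau}). So $X$ is itself such a product, and $k=0$ because $X$ is compact.
\end{proof}

\end{document}
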